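\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ind}{\mathrel{\ooalign{\hss$\mid$\hss\cr\raisebox{-.9ex}{$\smile$}\cr}}}
\newcommand{\nind}{\mathrel{\ooalign{\hss$\nmid$\hss\cr\raisebox{-.9ex}{$\smile$}\cr}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cU}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}

\title{Triviality of forking from the definition of monadic NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chernikov and of Laskowski that forking
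in a monadically NIP theory is Baldwin--Shelah trivial over every set. The proof
uses none of the structure theory of monadic NIP: from a counterexample we build
an array on which one unary predicate codes any bipartite graph. Shelah's
dichotomy for finite satisfiability then follows as a corollary.
\end{abstract}
\maketitle

\section{Introduction}

A complete theory $T$ is \emph{monadically NIP} if none of its models acquires
the independence property when unary predicates are added. Write
$\bar b\ind^f_A\bar a$ if $\tp(\bar b/A\bar a)$ does not fork over $A$. Chernikov
\cite[Theorem~3.6]{Che} and, independently, Laskowski \cite[Theorem~1.2(2)]{Las}
proved that in such a theory, for all small sets $A$, tuples $\bar a,\bar b$ and
singletons $c$,
\[
 \bar b\ind^f_A\bar a\quad\Longrightarrow\quad
 \bar bc\ind^f_A\bar a\ \text{ or }\ \bar b\ind^f_A\bar ac .
\]
As in \cite{Che}, we call this property \emph{BS-triviality} over $A$. It was
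established earlier by Baldwin and Shelah \cite{BS} for forking in monadically
stable theories, and by Shelah \cite{Sh86} for finite satisfiability over models
in monadically NIP theories, where it is known as the \emph{f.s.\ dichotomy}.

Both existing proofs rely on the structure theory of monadic NIP
\cite{Sh86,Blu,BL21,BL24,BLi}. Chernikov constructs two mutually indiscernible
sequences, applies endless indiscernible triviality to each, and contradicts
dp-minimality. That these two properties follow from monadic NIP is part of the
main theorem of \cite{BL21,BL24}, where it is reached through the f.s.\
dichotomy. Laskowski analyzes invariant types using the same characterizations,
together with Simon's classification of invariant $1$-types in dp-minimal
theories \cite{Si14}.

We prove the theorem directly from the definition (Theorem~\ref{thm:main}).
Besides the basic properties of forking, we need only Ramsey's theorem and finite
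alternation in NIP theories. If both alternatives fail, then a formula
$\chi(\bar e,\bar y,z)$ true of $\bar bc$ divides, while $\chi(\bar e,\bar y,c)$
forks. We arrange conjugates of $c$ in an array. Dividing identifies the row of
an entry and forking identifies its column, so a predicate for a set of entries
codes a bipartite graph.

The choice of the dividing formula, and the use of a global nonforking type to
avoid the forking one, are taken from Chernikov's proof. Coding graphs on an
array of singletons goes back to \cite{BS,Sh86}. Lemma~\ref{lem:array} is an easy
relative of the pre-coding criterion of Braunfeld and Laskowski
\cite[Proposition~3.11]{BL21}, and the devices of making an array homogeneous and
pairing adjacent columns appear in \cite[Section~2.2]{BLe}. The new point is that
forking itself supplies the whole array. There is then no need for mutual
indiscernibility, indiscernible triviality or dp-minimality.

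The proof is complete at the end of Section~\ref{sec:main}. In
Section~\ref{sec:cons} we deduce two further results of \cite{Che} from it:
BS-triviality of bounded preindependence relations, which includes the f.s.\
dichotomy, and semilinearity of the forking order.

\section{Preliminaries}

We work in a monster model $\cU$ of a complete $L$-theory $T$. Sets and tuples
are small, and a \emph{global} type is a complete type over $\cU$.

\begin{defn}
A formula $\psi(\bar e,\bar y)$ \emph{divides} over $A$ if, for some
$A$-indiscernible sequence $(\bar e_i:i<\omega)$ starting with $\bar e$ and some
$k<\omega$, the family $(\psi(\bar e_i,\bar y):i<\omega)$ is $k$-inconsistent.
A formula or type \emph{forks} over $A$ if it implies a finite disjunction of
formulas dividing over $A$.
\end{defn}

\begin{fact}[Any $T$; see {\cite[Chapter~5]{Si15}}]\label{fac:basic}\leavevmode
\begin{enumerate}
\item Forking and dividing over $A$ are preserved by $\Aut(\cU/A)$ and by passing
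to a stronger formula. In particular, a formula forking over $A$ is equivalent to
a finite disjunction of formulas dividing over $A$.
\item A type which does not fork over $A$ has a global extension which does not
fork over $A$.
\end{enumerate}
\end{fact}

Recall that if $T$ is NIP and $(\bar e_i:i<\omega)$ is indiscernible, then the
truth value of any formula $\eta(\bar e_i,\bar b)$ is eventually constant in $i$
\cite[Lemma~2.7]{Si15}. We include the proof of the following standard
consequence (see \cite{Sh09} or \cite[Chapter~5]{Si15}).

\begin{fact}[$T$ NIP]\label{fac:nip}
Let $p(\bar y)$ be a global type which does not fork over $A$, let
$(\bar e_i:i<\omega)$ be $A$-indiscernible, and let $\eta(\bar x,\bar y)\in L(A)$.
Then whether $\eta(\bar e_i,\bar y)\in p$ does not depend on $i$.
\end{fact}

\begin{proof}
Let $\delta_i(\bar y)$ be
$\neg(\eta(\bar e_i,\bar y)\leftrightarrow\eta(\bar e_{i+1},\bar y))$. By NIP,
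$\{\delta_{i+2n}:n<\omega\}$ is inconsistent. Its parameters
$(\bar e_{i+2n}\bar e_{i+2n+1}:n<\omega)$ form an $A$-indiscernible sequence, so
$\delta_i$ divides over $A$ and $\delta_i\notin p$.
\end{proof}

\section{Triviality of forking}\label{sec:main}

\subsection{Coding on an array}

\begin{lemma}\label{lem:array}
Let $\chi(\bar x,\bar y,z)$ be a formula with parameters, and let $k<\omega$.
Suppose that there are tuples $\bar e_i,\bar b_j$ and singletons $c_{i,j}$, for
$i,j<\omega$, such that:
\begin{enumerate}
\item[(a)] $\models\chi(\bar e_i,\bar b_j,c_{i,j})$ for all $i,j$;
\item[(b)] $\models\neg\chi(\bar e_i,\bar b_{j'},c_{i,j})$ for all $i$ and all
$j<j'$;
\item[(c)] the family $(\chi(\bar e_i,\bar y,z))_i$ is $k$-inconsistent.
\end{enumerate}
Then $T$ is not monadically NIP.
\end{lemma}

\begin{proof}
By Ramsey's theorem and compactness, we may assume that the indices range over
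$\Z$ and that the truth value of
\begin{equation}\label{eq:value}
 \chi(\bar e_{i'},\bar b_{j'},c_{i,j})
\end{equation}
depends only on the signs ($-$, $0$ or $+$) of $i'-i$ and $j'-j$. (Color each
quadruple $i_0<i_1<j_0<j_1$ by the truth values of \eqref{eq:value} for
$i,i'\in\{i_0,i_1\}$ and $j,j'\in\{j_0,j_1\}$. If $h_0<h_1<\cdots$ is homogeneous,
then the rows $h_0,\dots,h_{n-1}$ and the columns $h_{n+1},\dots,h_{2n}$ form an
$n\times n$ array as required, and it inherits (a)--(c).)

Fix $i,j$. If \eqref{eq:value} held for some $i'\neq i$, it would hold for all
$i'$ on the same side of $i$, contrary to (c). For $i'=i$, its value is constant
on $j'<j$, true at $j'=j$ by (a), and false on $j'>j$ by (b). So as $j'$
increases it passes from true to false exactly once, from $j$ to $j+1$. Thus
\begin{equation}\label{eq:code}
 \models\chi(\bar e_{i'},\bar b_{j'},c_{i,j})\wedge
 \neg\chi(\bar e_{i'},\bar b_{j'+1},c_{i,j})
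 \quad\Longleftrightarrow\quad (i',j')=(i,j).
\end{equation}

Let $(S_j:j\in\Z)$ list the finite subsets of $\Z$, and expand $\cU$ by the
predicate $U=\{c_{i,j}:i\in S_j\}$. By \eqref{eq:code}, the formula
\[
 \exists z\,\bigl(U(z)\wedge\chi(\bar x,\bar y,z)\wedge
 \neg\chi(\bar x,\bar y',z)\bigr)
\]
holds of $(\bar e_i;\bar b_j\bar b_{j+1})$ exactly when $i\in S_j$. Hence it has
the independence property.
\end{proof}

\subsection{BS-triviality over arbitrary sets}

\begin{theorem}[\cite{Che,Las}]\label{thm:main}
Let $T$ be monadically NIP, $A$ any small set, $\bar a,\bar b$ tuples and $c$ a
singleton. If $\bar b\ind^f_A\bar a$, then $\bar bc\ind^f_A\bar a$ or
$\bar b\ind^f_A\bar ac$.
\end{theorem}

\begin{proof}
Suppose that both conclusions fail. Conjoining a witness to each failure, we get
$\varphi(\bar y,z)\in\tp(\bar bc/A\bar a)$ such that $\varphi(\bar y,z)$ and
$\varphi(\bar y,c)$ both fork over $A$. Discarding the coordinates which do not
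occur in $\varphi$, we may take $\bar b$ finite.

Write $\varphi(\bar y,z)$ as a finite disjunction of formulas dividing over $A$,
and let $B\supseteq A\bar a$ be a small set containing a witnessing sequence for
each disjunct. Let $p(\bar y)\supseteq\tp(\bar b/A\bar a)$ be a global type which
does not fork over $A$. Replacing $\bar bc$ by a conjugate over $A\bar a$, we may
assume that $\bar b\models p|_B$. Now $\bar bc$ satisfies one of the disjuncts,
say $\chi(\bar e_0,\bar y,z)$ with $\chi\in L(A)$, whose dividing is witnessed by
$(\bar e_i:i<\omega)$ in $B$. The formula $\chi(\bar e_0,\bar y,c)$ implies
$\varphi(\bar y,c)$, so it forks over $A$.

We build an array one column at a time. At stage $j<\omega$, let $\bar b_j$
realize the restriction of $p$ to $B\cup\{c_{i,l}:i<\omega,\ l<j\}$. For every
$i$, Fact~\ref{fac:nip} gives
$\bar e_i\bar b_j\equiv_A\bar e_0\bar b_j\equiv_A\bar e_0\bar b$, so we can choose
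$c_{i,j}$ with
\[
 \bar e_i\,\bar b_j\,c_{i,j}\equiv_A\bar e_0\,\bar b\,c .
\]
This gives condition (a) of Lemma~\ref{lem:array}. It also shows that
$\chi(\bar e_i,\bar y,c_{i,j})$ forks over $A$. Its negation therefore lies in
$p$ and is satisfied by $\bar b_{j'}$ for all $j'>j$, which is (b). Condition (c)
holds by the choice of the $\bar e_i$. So $T$ is not monadically NIP, a
contradiction.
\end{proof}

\section{Two consequences}\label{sec:cons}

In this section $T$ is monadically NIP. Let $\equiv^L_A$ denote equality of
Lascar strong types: the equivalence relation on finite tuples generated by
membership in a common infinite $A$-indiscernible sequence. It has boundedly many
classes, and it is implied by having the same type over a model containing $A$
\cite[Chapter~5]{Si15}. By Fact~\ref{fac:nip}, if a global type $p$ does not fork
over $A$ and $\eta\in L(A)$, then
\begin{equation}\label{eq:lascar}
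 \bar e\equiv^L_A\bar e'\quad\Longrightarrow\quad
 p\vdash\eta(\bar e,\bar y)\leftrightarrow\eta(\bar e',\bar y).
\end{equation}

\subsection{Bounded preindependence relations}

Let $\ind$ be an $\Aut(\cU)$-invariant ternary relation on small sets, preserved
by shrinking either side, such that for all $A$ and all tuples $u,v,w$:
\begin{itemize}
\item $u\ind_A vw$ implies $u\ind_{Av}w$ (base monotonicity);
\item $u\ind_{Av}w$ and $v\ind_A w$ imply $uv\ind_A w$ (left transitivity);
\item if $u\ind_A v$, then $u\ind_A vw'$ for some $w'\equiv_{Av}w$ (right
extension);
\item for finite $u$, the number of types $\tp(u'/D)$ with $u'\equiv_A u$ and
$u'\ind_A D$ has a bound independent of $D\supseteq A$ (boundedness).
\end{itemize}
The next statement has a separate proof in \cite[Theorem~3.3]{Che}. We derive it
from Theorem~\ref{thm:main} by the transfer argument of
\cite[Proposition~3.7]{Che}. Finite satisfiability meets the hypotheses when $A$
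is a model \cite[Remark~2.16]{CK}, so the f.s.\ dichotomy is a special case.

\begin{cor}\label{cor:bounded}
Suppose that $u\ind_A A$ for all $u$, and that left extension holds over $A$: if
$u\ind_A v$, then for every $w$ there is $w'\equiv_{Au}w$ with $uw'\ind_A v$.
Then $\ind$ is BS-trivial over $A$.
\end{cor}

\begin{proof}
First, $\ind_A$ implies $\ind^f_A$. Otherwise, by right extension, there are
finite tuples with $u\ind_A\bar e$ such that $u$ satisfies a formula
$\psi(\bar e,\bar y)$ dividing over $A$. Let $E\supseteq A$ contain a very long
witnessing sequence $(\bar e_i)$. By invariance and right extension, each
$\psi(\bar e_i,\bar y)$ belongs to some $\tp(u'/E)$ with $u'\equiv_A u$ and
$u'\ind_A E$. One type can serve for only finitely many $i$, contradicting
boundedness.

Let $D\supseteq A$ contain a tuple from each $\equiv^L_A$-class; then so does
every $A$-conjugate of $D$. By \eqref{eq:lascar}, a global type which does not
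fork over $A$ is determined by its restriction to $D$. Hence, for all $u,v$,
\begin{equation}\label{eq:transfer}
 u\ind_A D\ \text{ and }\ u\ind^f_A Dv\quad\Longrightarrow\quad u\ind_A Dv .
\end{equation}
Indeed, right extension gives $u'\equiv_D u$ with $u'\ind_A Dv$, so
$u'\ind^f_A Dv$ and $u'\equiv_{Dv}u$.

Now let $\bar b\ind_A\bar a$. Moving $D$ first over $A$ and then over $A\bar a$,
we arrange $\bar a\ind_A D$ and $\bar b\ind_A\bar aD$. Base monotonicity and left
transitivity give $\bar a\bar b\ind_A D$. By left extension we can move $D$ over
$A\bar a\bar b$ so that also $\bar a\bar bc\ind_A D$. Theorem~\ref{thm:main} gives
$\bar bc\ind^f_A D\bar a$ or $\bar b\ind^f_A D\bar ac$, and \eqref{eq:transfer}
applies in either case.
\end{proof}

\subsection{The forking order}

Fix small sets $C,D$. For $a,b\in X:=\cU\setminus\acl(C)$, write
$a\trianglerighteq b$ if $a\nind^f_C Db$, and let $Y=\{a\in X:a\ind^f_C D\}$. The
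following deduction is Chernikov's \cite[Theorem~5.2 and Proposition~5.4]{Che}.
We include it to show that it needs nothing about monadic NIP beyond
Theorem~\ref{thm:main}.

\begin{cor}
The relation $\trianglerighteq$ is a preorder on $X$. The elements of
$X\setminus Y$, if any, form one class, lying strictly above $Y$. If $d\in Y$,
$d\trianglerighteq b$ and $d\trianglerighteq c$, then $b$ and $c$ are comparable.
\end{cor}

\begin{proof}
We may assume $C\subseteq D$. By Theorem~\ref{thm:main}, for any singleton $e$,
\begin{equation}\label{eq:absorb}
 u\ind^f_C E\ \text{ and }\ e\nind^f_C E\quad\Longrightarrow\quad u\ind^f_C Ee .
\end{equation}
This gives transitivity, and shows that no element of $Y$ is above an element of
$X\setminus Y$. The elements of $X\setminus Y$ are above everything by
monotonicity. Reflexivity holds because $x=a$ divides over $C$ for $a\in X$.

Suppose that $d,b,c$ are as stated, but $b\ind^f_C Dc$ and $c\ind^f_C Db$. By
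extension, choose a model $M\supseteq D$ with $d\ind^f_C M$, and then
$d'\equiv_M d$ with $d'\ind^f_C Mc$. By \eqref{eq:absorb} we have $b\ind^f_C Dcd$,
so after moving $b$ over $Dcd$ we have $b\ind^f_C Dcdd'$. Now \eqref{eq:lascar},
with base $D$, gives $d'\equiv_{Db}d$, so $d'\nind^f_C Db$. Two applications of
\eqref{eq:absorb} give $c\ind^f_C Dbdd'$, and hence $d'\equiv_{Dc}d$ by
\eqref{eq:lascar}. But $d'\ind^f_C Dc$ and $d\nind^f_C Dc$, a contradiction.
\end{proof}

\end{document}
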